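\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sh}[1]{\subsection*{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\en}{\mathfrak e}
\newcommand{\mm}{\mathcal M}
\newcommand{\dd}{\mathcal D}
\newcommand{\hd}{\widehat{\mathcal D}}
\newcommand{\LL}{\mathcal L}
\newcommand{\sss}{\mathcal S}
\newcommand{\spc}{$\mathrm{Spin}^{\C}$}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\sign}{sign}

\title{Seiberg--Witten invariants, essential tori\\ and irrational flat metrics}
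\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Taubes's formula for the Seiberg--Witten invariants
of a $4$--manifold cut along an essential $3$--torus. The flat metric on the
torus is chosen so that the Hodge dual of the perturbing class has irrational
direction. No energy can then stay in the middle of a long neck, and gluing
is a bijection between finite sets.
\end{abstract}

\section{Introduction}

A theorem of Taubes \cite{T} computes the Seiberg--Witten invariants of a
$4$--manifold from those of the pieces left by cutting it along a suitable
$3$--torus. This article gives a short proof. Theorem \ref{series} is the
statement for generating series. Theorem \ref{main}, which corresponds to
Theorem 2.7 of \cite{T}, treats one \spc\ structure at a time.

Let $X$ be a compact, connected, oriented $4$--manifold whose boundary is a
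possibly empty union of $3$--tori, and let $M$ be a $3$--torus in its interior.
Suppose that $\varpi\in H^2(X;\R)$ has non-zero restriction to $M$ and to each
boundary component. Up to an overall sign, fixed by an orientation, there is an
integer $\sw_X(\s)$ for each relative \spc\ structure $\s$. Writing
$z(\s)\in H^2(X,\partial X;\Z)$ for the relative first Chern class, set
\[
\SW_X=\sum_{\s}\sw_X(\s)\,z(\s).
\]
This lies in the completion of the group ring of $H^2(X,\partial X;\Z)$ in which
a series may have, for each $m$, finitely many terms with $z\cdot\varpi\le m$.
If $X$ is closed and $b^+=1$, then $\varpi$ selects the chamber, and the sum
is over those $\s$ with $z(\s)|_M=0$. Section 2 has the definitions.

\begin{thm}[Taubes]\label{series}
Let $Y$ be the result of cutting $X$ along $M$, and let $j$ be induced by
$H^2(Y,\partial Y)=H^2(X,M\cup\partial X)\to H^2(X,\partial X)$. Use
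orientations that correspond under \eqref{lines}.
\begin{itemize}
\item If $Y$ has two components $X_\pm$, then $\SW_X=j(\SW_{X_-})\,j(\SW_{X_+})$.
\item If $Y$ is connected, then $\SW_X=j(\SW_Y)$.
\end{itemize}
\end{thm}

Two comments put the proof in context.

The first concerns earlier work. One stretches a neck along $M$ and perturbs the
equations there by $dt\wedge\theta+{*\theta}$, where $*\theta$ is the constant
form in the class $\varpi|_M$. There is then a single translation invariant
solution on $\R\times M$. The difficulty is that there may also be vortex
solutions, which are obstructed and can drift along the neck. In \cite{T} they
are classified, and a long analysis shows that they do not contribute. Related
formulas are due to Morgan, Mrowka and Szab\'o \cite{MMS} and to Park \cite{P};
\cite{T} also mentions an unpublished proof by the first three authors.
Kronheimer and Mrowka \cite[\S\S37--38]{KM2} obtain product formulas along $T^3$
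from monopole Floer homology with local coefficients, and Wang \cite{Wan} uses
the Floer homology of $T^3$ with a non-exact perturbation. That route rests on
the general theory of abstract perturbations and broken trajectories.

The second concerns what is new. Taubes proves in \cite[Proposition 4.6]{T},
using his classification, that the moduli spaces are compact when $\theta$ is
not proportional to an integral class. This is the closest precedent for our
argument. He presents the hypothesis as an extra condition on $\varpi$, and in
that form it cannot always be met, since $H^2(X)\to H^2(M)$ may have rank one.
But $\theta$ depends on the metric as well as on $\varpi$. \emph{For every
$\varpi$, the hypothesis holds for all flat metrics outside a set of codimension
two.} Moreover, its effect can be seen directly. Along a cylinder, the mean
holonomy of a solution moves in the direction $\theta$, up to a small error, and
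the distance travelled measures the energy. It starts and ends near points of a
lattice. If $\theta$ is irrational, these points coincide, so the energy is
small. This is Lemma \ref{lattice}. What remains is transverse gluing, with no
vortices, obstructions or Floer homology.

The proof of the gluing theorem ends in Section 5. Section 6 is not used in it.
That section shows that the remaining flat metrics, which \cite{T} also allows,
give the same invariants. Thus no result of \cite{T} is assumed anywhere.
The sections are as follows.
\begin{enumerate}\small\itemsep0pt
\item Introduction
\item The Seiberg--Witten invariants
\item Preliminary analysis
\item Energy and compactness
\item Gluing
\item Rational metrics
\end{enumerate}

\section{The Seiberg--Witten invariants}

We take as known the invariants of closed manifolds \cite{W,M}, elliptic
regularity, unique continuation \cite{Ar}, the Sard--Smale theorem, the index
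theorem of \cite{APS}, and the following two standard facts.

\medskip\noindent\textbf{Local compactness} (\cite[Chapter 5]{M},
\cite[\S5]{KM2}). Consider solutions for a fixed \spc\ structure and convergent
metrics and perturbations. If the spinors are uniformly bounded and the
curvatures are bounded in $L^2$, then a subsequence converges, after gauge
transformations, in $C^\infty$ on compact subsets of the interior.

\medskip\noindent\textbf{Linear gluing} (\cite[Chapter 3 and \S5.4]{D},
\cite[\S20]{KM2}). A first order elliptic operator which is asymptotic on each
cylindrical end to $\partial_t+H$, with $H$ self-adjoint and invertible, is
Fredholm from $L^2_3$ to $L^2_2$. Joining two matching ends by a long neck induces
an isomorphism of determinant lines, canonical up to positive scalars. It is
continuous in compact families and respects direct sums, finite dimensional
stabilizations and complex orientations. For invertible operators it matches the
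canonical orientations.

\sh{a) The equations}

Let $\hat X=X\cup([0,\infty)\times\partial X)$, with coordinate $t$ on the ends.
By \emph{data} we mean a metric $g$ and a self-dual form $\omega$ on $\hat X$
such that, on each end $[0,\infty)\times T$, the metric is a flat product and
\[
\omega=dt\wedge\theta+{*\theta},\qquad \theta\text{ parallel},\qquad
[*\theta]=\varpi|_T .
\]
Identify $T$ with $\R^3/\Z^3$. Every flat metric on $T$ is isometric to a
constant one, and every diffeomorphism of $T$ is isotopic to a linear one
\cite{Wal}. So after an isotopy of $X$ we may assume that all flat metrics have
constant coefficients. Let $\Gamma$ be the lattice of constant $1$--forms with
periods in $2\pi\Z$. Call $\theta$ \emph{irrational} if $\R\theta\cap\Gamma=0$,
and call the data irrational if this holds on every end.

\begin{lem}\label{metrics}
Fix a constant $2$--form $\omega_0\ne0$ on $T$. The map
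$g\mapsto\R\,{*_g\omega_0}$ from constant metrics to $\R P^2$ is a submersion.
Hence $*_g\omega_0$ is irrational outside a countable union of submanifolds of
codimension two.
\end{lem}

\begin{proof}
Let $v$ span the kernel of $\omega_0$. Then $*_g\omega_0$ is a multiple of
$g(v,\cdot)$, and every variation of this covector comes from a variation of $g$.
\end{proof}

For a \spc\ connection $A$ with covariant derivative $\nabla$, let $F$ be $i/2$
times the curvature of the determinant line. Thus $F$ is real, $[F]=\pi c_1$, and
replacing $\nabla$ by $\nabla-ia$ adds $da$ to $F$. The equations for $A$ and a
section $\psi$ of $S_+$ are
\begin{equation}\label{sw}
2F^+=\omega-q(\psi),\qquad D_A\psi=0 .
\end{equation}
In an oriented orthonormal coframe $e^0,\dots,e^3$, put
$\eta_1=e^0\wedge e^1+e^2\wedge e^3$, and define $\eta_2,\eta_3$ cyclically. Our
conventions are $D_A=\nabla_0+i\sum\sigma_j\nabla_j$ and
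$q(\psi)=\sum(\psi^*\sigma_j\psi)\eta_j$, where
\[
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
Give a variation $v=(a,\phi)$ of $c=(A,\psi)$ the squared norm $|a|^2+2|\phi|^2$.
The infinitesimal gauge action is $Gf=(df,if\psi)$, with adjoint
$G^*v=d^*a+2\,\mathrm{Im}(\psi^*\phi)$. Let $\dd_c$ be the direct sum of $-G^*$
and the linearization of \eqref{sw}.

\sh{b) The equations on a cylinder}

On a cylinder over $T$, use the \spc\ structure given by a parallel framing, with
$e^0=dt$ and $\theta=re^1$, $r>0$. Put $\lambda=\sqrt{2r}$. Write $\nabla=d-ia$
and $\psi=(\alpha,\beta)$. The curvature equation becomes
\begin{equation}\label{curv}
F_{01}+F_{23}=r-|\alpha|^2+|\beta|^2,\qquad
(F_{02}+F_{31})+i(F_{03}+F_{12})=-2\bar\alpha\beta .
\end{equation}
The \emph{vacuum} is the solution $a=0$, $\psi_0=(\sqrt r,0)$. Where
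$\alpha\ne0$ there is a unique gauge with $\alpha>0$, the \emph{unitary gauge}.
In this gauge we write $u=(a,\psi-\psi_0)$.

At the vacuum, $\dd=\partial_t+H$ with $H=H_0+Z$. Here, for $a=a_0dt+\mathbf a$,
\begin{gather*}
H_0(a_0,\mathbf a,\phi)=\bigl(-d^*\mathbf a,\ {*d\mathbf a}-da_0,\
i\textstyle\sum\sigma_j\partial_j\phi\bigr),\\
Z(a,\phi)=(m^*\phi,\,ma),\qquad ma=(-ia_0+\textstyle\sum a_j\sigma_j)\psi_0 .
\end{gather*}
The map $m\colon\R^4\to\C^2$ is $\lambda$ times an isometry, so $Z^2=\lambda^2$.
The relations $\sigma_j\sigma_k=\delta_{jk}+i\epsilon_{jkl}\sigma_l$ give
$H_0m=-mH_0$. Therefore $Z$ anticommutes with $H_0$, and
\begin{equation}\label{square}
H^2=\Delta_T+\lambda^2 .
\end{equation}
All Laplacians in this article are non-negative.

\sh{c) Moduli spaces and orientations}

A \emph{relative \spc\ structure} is a \spc\ structure on $X$ together with a
homotopy class of isomorphisms, over $\partial X$, with the one given by the
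parallel framing. These form a torsor $\sss(X)$ over $H^2(X,\partial X;\Z)$.

By Lemma \ref{decay} below, a solution on $\hat X$ with $\int|F|^2<\infty$ has
$\alpha\ne0$ far out on the ends, and $u$ decays exponentially. Its unitary gauge
thus defines some $\s\in\sss(X)$. Let $\mm(\s)$ be the set of gauge classes of
solutions that define $\s$. Equivalently, fix a trivialization of the ends
representing $\s$, and take the solutions that differ there from the vacuum by an
element of $L^2_3$, modulo gauge transformations in $1+L^2_4$.

To orient $\det\dd_c$, let $\gamma$ be $-1$ on forms and $+1$ on spinors. Let
$\rho$ be any smooth function equal to $\epsilon t$ far out on the ends, where
$\epsilon>0$ is less than every positive eigenvalue of $H_0$. Set
\begin{equation}\label{homotopy}
\dd^\tau=\dd_{(A,\tau\psi)}+(1-\tau)[\dd,\rho]\gamma,\qquad 0\le\tau\le1 .
\end{equation}
On an end, the limiting operator on $T$ is $H_0+\tau Z+(1-\tau)\epsilon\gamma$.
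Its square is $(H_0+(1-\tau)\epsilon\gamma)^2+\tau^2\lambda^2>0$, so each
$\dd^\tau$ is Fredholm. Now $\dd^1=\dd_c$, while $\dd^0$ is the direct sum of a
complex linear Dirac operator and
\[
P_X=e^{\rho}(-d^*\oplus 2d^+)e^{-\rho}.
\]
An orientation of the line $\LL_X=\det P_X$ therefore orients $\det\dd_c$ for all
$c$ and all $\s$. For closed $X$ this is the usual homology orientation.
By \cite{APS}, the index is
\[
d(\s)=\tfrac14\bigl(z(\s)\cdot z(\s)-2\chi(X)-3\sign(X)\bigr).
\]
Indeed, the eta invariants of a flat torus vanish, and the kernel corrections of
the two summands are $-2$ and $+2$ per end. Note that $d(\s)$ depends only on the
underlying \spc\ structure.

Let $\Lambda$ consist of $k$ distinct points $x_i$ and non-zero linear maps
$\Phi_i\colon S_+|_{x_i}\to\C$. Only the kernels of the $\Phi_i$ matter, so the
same $\Lambda$ serves for all $\s$. Let $\mm^\Lambda(\s)\subset\mm(\s)$ be
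defined by $\Phi_i\psi(x_i)=0$ for all $i$. Call $c\in\mm^\Lambda(\s)$
\emph{regular} if
\[
\hd_c\colon L^2_3\to L^2_2\oplus\C^k,\qquad
\hd_c(a,\phi)=\bigl(\dd_c(a,\phi),\,(\Phi_i\phi(x_i))_i\bigr)
\]
is onto, and call $\mm^\Lambda(\s)$ regular if all its points are. If
$d(\s)=2k$, then $\hd_c$ is invertible at a regular point. Comparing the
canonical orientation of its determinant with the one just defined gives $c$ a sign.

\sh{d) The invariants}

Set $\sw_X(\s)=0$ if $d(\s)$ is negative or odd. Otherwise take $k=d(\s)/2$, and
let $\sw_X(\s)$ be the signed count of $\mm^\Lambda(\s)$. For closed $X$ this is
the usual invariant. If $b^+=1$, the chamber is the following. The image of
$H^1(M;\R)\to H^2(X;\R)$ is a null line. Orient it so that it pairs positively
with $\varpi$, and let $\xi$ be a self-dual harmonic form that pairs positively
with it. We require $\int\omega\wedge\xi>2\pi z(\s)\cdot[\xi]$.

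For manifolds with boundary, the next theorem justifies the definition.

\begin{thm}\label{inv}
Suppose that $X$ is connected and $\partial X\ne\varnothing$.
\begin{itemize}
\item[\rm(i)] There are irrational data for which $\mm^\Lambda(\s)$ is regular.
For all such data this set is finite, and its signed count depends only on $\s$,
the orientation of $\LL_X$ and $\varpi$. The count is unchanged if $\varpi$ moves
through classes that are non-zero on each boundary torus. For each $m$, only
finitely many $\s$ have $\sw_X(\s)\ne0$ and $z(\s)\cdot\varpi\le m$.
\item[\rm(ii)] Take any data $(g,\omega')$, irrational or not, and a non-empty
open set $U$ in the interior of $X$. For a residual set of forms $\omega$ equal
to $\omega'$ off $U$, and then a residual set of $\Lambda$, the set
$\mm^\Lambda(\s)$ is regular and finite, and has this same signed count.
\end{itemize}
\end{thm}

Part (i) is proved in Section 4c. Part (ii), proved in Section 6, serves only to
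cover all the choices that are allowed in \cite{T}.

\sh{e) The gluing theorem}

Let $X$, $M$, $\varpi$ and $Y$ be as in the introduction. Identifying the
trivializations over the two copies of $M$ defines
$\wp\colon\sss(Y)\to\sss(X)$. Its image consists of the $\s$ with $z(\s)|_M=0$,
and we have $z(\wp\s')=j\,z(\s')$ and $d(\wp\s')=d(\s')$. Linear gluing defines an
isomorphism
\begin{equation}\label{lines}
\LL_Y\cong\LL_X
\end{equation}
that involves no \spc\ structure; see Section 5b. If $Y=X_-\sqcup X_+$, then
$\LL_Y=\LL_{X_-}\otimes\LL_{X_+}$, and we write
\[
\sw_Y(\s_-,\s_+)=\sw_{X_-}(\s_-)\,\sw_{X_+}(\s_+).
\]

\begin{thm}[Taubes]\label{main}
Let $\s\in\sss(X)$. If $z(\s)|_M=0$, then
\[
\sw_X(\s)=\sum_{\s'\in\wp^{-1}(\s)}\sw_Y(\s'),
\]
and only finitely many terms are non-zero. If $z(\s)|_M\ne0$, and either
$\partial X\ne\varnothing$ or $b^+>1$, then $\sw_X(\s)=0$.
\end{thm}

Multiplying by $z(\s)$ and summing gives Theorem \ref{series}. The products and
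sums converge in the completed ring by the last assertion of Theorem \ref{inv}(i).

The formulation differs from that of \cite{T} in two conventions. First, a
relative structure is recorded there by its underlying \spc\ structure and
$z(\s)$. This pair determines $\s$ up to $2$--torsion, and the count attached to a
pair is a finite sum of ours. Second, the orientation line there is
$\det H^1(X,\partial X)\otimes\det H^{2+}$. By Hodge theory on $\hat X$, our line
differs from it by the determinants of $H^0(\partial X)$ and of the image of
$H^2(X)$ in $H^2(\partial X)$. These do not depend on $\s$, so they affect only
the way in which the overall sign is specified.

Two points in the wording of \cite{T} also need to be read as above. The
finiteness concerns pairs with \emph{both} factors non-zero, as two copies of
$D^2\times T^2$ show. And the condition $z(\s)|_M=0$ cannot be dropped when $X$ is
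closed and $b^+=1$. For $S^1\times T^2\subset S^2\times T^2$, the class $z=(2,2)$
has wall crossing number $\pm1$ by \cite{LL}, so its invariant is non-zero in the
chamber of $\varpi$ or in that of $-\varpi$.

\section{Preliminary analysis}

The methods of this section are standard, and irrationality plays no role. All
constants are uniform as the data range over a compact set.

\sh{a) The Weitzenb\"ock formula}

Write $\omega=\sum\omega_j\eta_j$ and $\en=|\nabla\psi|^2+|F|^2$. Our conventions
give $D_A^*D_A=\nabla^*\nabla+\frac14\Scal-\sum\langle F,\eta_j\rangle\sigma_j$.
Since $2|F^+|^2=|F|^2+*(F\wedge F)$, a solution satisfies
\begin{gather}
\nabla^*\nabla\psi+\bigl(\tfrac14\Scal+|\psi|^2-\textstyle\sum\omega_j\sigma_j\bigr)\psi=0,
\label{weitz}\\
\en=*(F\wedge\omega-F\wedge F)-\tfrac14\Scal|\psi|^2-\tfrac12\Delta|\psi|^2 .
\label{density}
\end{gather}
On a cylinder, \eqref{weitz} splits as
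\begin{equation}\label{ab}
\nabla^*\nabla\alpha+(|\psi|^2-r)\alpha=0,\qquad
\nabla^*\nabla\beta+(|\psi|^2+r)\beta=0 .
\end{equation}

As in \cite{KM1}, $|\psi|$ is bounded by a constant that depends only on the
data, at all points at distance at least $1$ from the edge of the domain.
Indeed, $w=|\psi|^2$ obeys $\Delta w+2w^2\le Cw$. If $\chi$ is a cut-off function,
then at a positive maximum of $\chi^2w$ we have $\chi^2\Delta w\ge-Cw$, and hence
$\chi^2w\le C$. We use this bound without further comment.

\sh{b) Exponential decay}

\begin{lem}\label{decay}
There are constants $\delta>0$ and $C_k$ with the following property. Suppose
that a solution on $[t_--3,t_++3]\times T$ has $\int|F|^2\le\delta$ on every
subcylinder of length $1$. Then on $[t_-,t_+]\times T$ we have
$|\alpha|\ge\frac12\sqrt r$ and, in the unitary gauge,
\begin{equation}\label{exp}
|\partial^ku|\le C_k\bigl(e^{-3\lambda(t-t_-)/4}+e^{-3\lambda(t_+-t)/4}\bigr).
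\end{equation}
The value $t_+=\infty$ is allowed.
\end{lem}

\begin{proof}
A solution with $F=0$ has $\beta=0$ and $|\alpha|^2=r$ by \eqref{curv}, and
$\nabla\psi=0$ by \eqref{density}. It is thus gauge equivalent to the vacuum. By
local compactness, if $\delta$ is small then the unitary gauge exists on
$[t_--1,t_++1]\times T$, and there $u$ is bounded in every $C^k$ and as small as
we like in $C^1$.

In this gauge, the imaginary part of the first equation in \eqref{ab} reads
$\alpha\,d^*a=2\langle a,d\alpha\rangle$. Together with \eqref{sw}, this gives
\begin{equation}\label{N}
(\partial_t+H)u=N(u),
\end{equation}
where $N(u)$ consists of a quadratic form in $u$ and the term
$-2\langle a,d\alpha\rangle/\alpha$. In particular $N(u)=Vu$, where $V$ is bounded
in every $C^k$ and $|V|\le\lambda/8$ for small $\delta$.

Let $w=\frac34\lambda\min(t-t_-,t_+-t)$. Let $\chi(t)$ be a cut-off equal to $1$
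on $[t_-,t_+]$ and supported in $[t_--1,t_++1]$, and put $v=\chi e^wu$. By
\eqref{square} and \eqref{N}, the $L^2$ norms satisfy
\[
\lambda\|v\|\le\|(\partial_t+H)v\|\le\tfrac78\lambda\|v\|+C .
\]
So $\|v\|$ is bounded independently of $t_\pm$. Interior estimates for
$(\partial_t+H-V)u=0$ now give \eqref{exp}. For a half-cylinder, let $t_+\to\infty$.
\end{proof}

Fix this $\delta$. Call a solution on $\hat X$ \emph{$L$--tight} if
$\int|F|^2\le\delta$ on every subcylinder of length $1$ in the region $t\ge L$.

\begin{lem}\label{tight}
Consider a sequence of $L$--tight solutions, for convergent data, with
$\int|F|^2$ bounded. Then a subsequence defines a single $\s$ and converges in
$L^2_3$ after gauge transformations.
\end{lem}

\begin{proof}
The curvature bound leaves finitely many underlying \spc\ structures. So a
subsequence $c_j$ converges on compact sets, after gauge transformations, to a
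solution $c$. Trivialize the region $t\ge L+3$ by the unitary gauge of $c$. On
$L+3\le t\le L+4$ we have $\alpha_j/|\alpha_j|=e^{if_j}$ with $f_j\to0$. Cutting
off $f_j$, we get gauge transformations that tend to $1$ on compact sets and put
$c_j$ in the unitary gauge for $t\ge L+4$. Thus $c_j$ and $c$ define the same
$\s$, and \eqref{exp} makes the tails uniformly small.
\end{proof}

\sh{c) Transversality}

Here $X$ may be disconnected, but each component has boundary. Let $U$ be an open
set in the interior of $X$ that meets every component. Since $|\psi|^2\to r$ on
the ends, $G^*G=\Delta+2|\psi|^2$ is invertible from $L^2_4$ to $L^2_2$. So
$G^*v=0$ is a local slice for the gauge action. Write the target of $\hd_c$ as
(function, self-dual form, spinor, $\C^k$). For $c\in\mm^\Lambda(\s)$, gauge
invariance gives
\begin{equation}\label{gauge}
\hd_cGf=(-G^*Gf,0,0,0).
\end{equation}

\begin{lem}\label{ann}
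Let $c\in\mm^\Lambda(\s)$, and let $y$ be a distribution paired with the target
of $\hd_c$. Suppose that $y$ annihilates all $\hd_cv$, $(f,0,0,0)$ and
$(0,\kappa,0,0)$, where $v$, $f$ and $\kappa$ are smooth with compact support and
$\kappa$ is supported in $U$. Then $y=0$.
\end{lem}

\begin{proof}
Write $y=(y',y'')$ with $y''\in\C^k$. Then $\dd_c^*y'$ is a combination of delta
measures at the $x_i$, and $y'$ is smooth elsewhere. On $U$ only the spinor
component of $y'$ can be non-zero. Off the $x_i$, the $1$--form component of
$\dd_c^*y'=0$ says that this spinor is orthogonal to $ia\cdot\psi$ for every real
covector $a$. So it vanishes on the part of $U-\{x_i\}$ where $\psi\ne0$, which
is dense by unique continuation. By unique continuation again, $y'$ is supported
at the $x_i$. If it were non-zero, then $\dd_c^*y'$ would contain derivatives of
delta measures, by ellipticity. So $y'=0$, and then $y''=0$.
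\end{proof}

By \eqref{gauge} and Lemma \ref{ann}, variations of $\omega$ in $U$ span the
cokernel of $\hd_c$. Apply the Sard--Smale theorem with a dense Banach space of
smooth such variations. It shows that, for any $\Lambda$, an arbitrarily small
change of $\omega$ in $U$ makes all the sets $\mm^\Lambda(\s)$ regular. Those with
$d(\s)<2k$ are then empty. In the same way, a path of choices with regular
endpoints can be perturbed in $U$ so that the parametrized moduli space is cut
out transversely.

\section{Energy and compactness}

\sh{a) The energy bound}

We allow a neck $[0,2R]\times M$ to be inserted along $M$, with metric and
$\omega$ of the same form as on an end. Call the result $X^R$.

\begin{lem}\label{energy}
Let $z=z(\s)$. A solution in $\mm(\s)$ on $\hat X$, or on $X^R$ if $z|_M=0$,
satisfies
\[
\int\en\le2\pi\,z\cdot\varpi-2\pi^2z\cdot z+C,
\]
with $C$ independent of $\s$ and $R$. If $z|_M\ne0$, the bound holds on $X^R$
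after adding $2R\,r^2\vol(M)$ to the right side.
\end{lem}

\begin{proof}
Represent $\varpi$ by a closed form $\mu$ equal to $*\theta$ on the ends and on
the neck. By Lemma \ref{decay} we may integrate \eqref{density}, which gives
\[
\int\en\le\pi z\cdot\varpi-\pi^2z\cdot z+\int F\wedge(\omega-\mu)+C .
\]
On the cylinders, $\omega-\mu=dt\wedge\theta$. This contributes nothing where $F$
is exact on the slices. Elsewhere use
$|F\wedge(\omega-\mu)|\le\frac12\en+\frac12|\omega-\mu|^2$.
\end{proof}

\sh{b) Holonomy along a cylinder}

Write $\av$ for the average over the slice $\{t\}\times T$. For a solution on a
cylinder, in any gauge, put
\[
h(t)=\av(\mathbf a)\in\R^3,\qquad h_\perp=h_2+ih_3,\qquad
\varepsilon(t)^2=\int_{\{t\}\times T}\en .
\]
A gauge transformation changes $h$ by a constant in $\Gamma$. Averaging
\eqref{curv} gives
\begin{equation}\label{hdot}
\dot h_\perp=-2\av(\bar\alpha\beta).
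\end{equation}

\begin{lem}\label{lattice}
Take a solution on $[t_-,t_+]\times T$ with $|\psi|\le K$, and times $t_1<t_2$ in
$[t_-+L,t_+-L]$. Put
\[
\mathcal E=\int_{[t_1,t_2]\times T}\en,\qquad
\eta=\varepsilon(t_1)+\varepsilon(t_2)+e^{-\lambda L/2},
\]
and assume $\eta\le1$. Then there is $n\in\Gamma$ with
\[
|h(t_2)-h(t_1)-n|\le C\eta,\qquad
\Bigl|\,n-\frac{\mathcal E}{r^2\vol(T)}\,\theta\Bigr|\le C\eta .
\]
Here $C$ depends only on $K$, $\theta$ and the flat metric.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The endpoints are near the lattice.} On one slice, a
null-homotopic gauge transformation makes $\mathbf a=h+\mathbf a'$ with
$\mathbf a'$ coexact. Then $\|\mathbf a'\|\le C\|F\|\le C\varepsilon$ in $L^2(T)$.
Expanding $\psi$ in a Fourier series gives
\[
\dist(h,\Gamma)\,\|\psi\|\le\|(d-ih)\psi\|\le\|\nabla\psi\|+K\|\mathbf a'\|
\le C\varepsilon .
\]
For small $\varepsilon$, the equation $q(\psi)=\omega-2F^+$ bounds $\|\psi\|$ from
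below. Since $\dist(h,\Gamma)$ is bounded in any case,
$\dist(h,\Gamma)\le C\varepsilon$. This gives $n$ and the first inequality.

\textbf{Step 2.} \emph{Motion along $\theta$ is energy.} Integrate \eqref{density}
over $[t_1,t_2]\times T$. The term $F\wedge\omega$ gives
$\vol(T)\langle h(t_2)-h(t_1),\theta\rangle$. The term $F\wedge F$ gives boundary
terms $\int_T\mathbf a'\wedge d\mathbf a'=O(\varepsilon(t_i)^2)$, and
$\Delta|\psi|^2$ gives boundary terms $O(\varepsilon(t_i))$. So
\[
\bigl|\mathcal E-\vol(T)\langle h(t_2)-h(t_1),\theta\rangle\bigr|\le C\eta .
\]

\textbf{Step 3.} \emph{There is almost no motion across $\theta$.} This is a
local form of Witten's vanishing argument for K\"ahler surfaces \cite{W}. By
\eqref{ab}, $(\Delta+\lambda^2)|\beta|^2\le0$. The maximum principle gives
\begin{equation}\label{beta}
|\beta|^2\le K^2\bigl(e^{-\lambda(t-t_-)}+e^{-\lambda(t_+-t)}\bigr).
\end{equation}
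By \eqref{hdot}, $|h_\perp(t_2)-h_\perp(t_1)|\le Ce^{-\lambda L/2}$. Together with
Steps 1 and 2, this proves the second inequality.
\end{proof}

\begin{prop}\label{middle}
Suppose that $\theta$ is irrational. For each $K$ there is $L$ such that every
solution on $[t_-,t_+]\times T$ with $|\psi|\le K$ and $\int\en\le K$ has
\[
\int_{[t_-+2L,\,t_+-2L]\times T}\en\le\delta .
\]
The same $L$ works for all lengths, for $t_+=\infty$, and for all nearby metrics
and forms $\theta$.
\end{prop}

\begin{proof}
Choose $t_1\in[t_-+L,t_-+2L]$ and $t_2\in[t_+-2L,t_+-L]$ with
$\varepsilon(t_i)^2\le K/L$. Then $\eta\to0$ as $L\to\infty$. The point $n$ of
Lemma \ref{lattice} is within $C\eta$ of the segment from $0$ to
$K\theta/(r^2\vol T)$. This segment has positive distance from $\Gamma-\{0\}$,
and so do nearby segments. For large $L$ it follows that $n=0$, and then
$\mathcal E\le C\eta\le\delta$.
\end{proof}

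\sh{c) Invariance}

\begin{proof}[Proof of Theorem \ref{inv}(i)]
Consider a compact family of irrational data, and all solutions with $d(\s)\ge0$
and $z(\s)\cdot\varpi\le m$. The first condition bounds $z\cdot z$ from below, so
Lemma \ref{energy} bounds the energy. By Proposition \ref{middle} the solutions
are $L$--tight for a single $L$. By Lemma \ref{tight}, they involve finitely many
$\s$ and form a compact set in the $L^2_3$ topology. Regular points of index zero
are isolated, so both finiteness assertions follow.

Regular irrational data exist by Lemma \ref{metrics} and Section 3c. Given two
such choices and a path between their classes $\varpi$, Lemma \ref{metrics} shows
that a generic path of flat metrics keeps every $\theta$ irrational. Extend this
to a path of data and of sets $\Lambda$, and perturb it as in Section 3c. The
parametrized moduli space is a compact $1$--manifold, oriented by
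\eqref{homotopy}. It is a cobordism between the two signed sets.
\end{proof}

\section{Gluing}

Choose data on $\hat X$ that are cylindrical near $M$, with $\theta$ irrational on
$M$ and on every end. They give irrational data on $\hat Y$ and data on each
$X^R$. Fix $\s$ with $z(\s)|_M=0$ and $d(\s)=2k\ge0$, and choose $\Lambda$ with $k$
points in the interior of $Y$. Perturb $\omega$ in the interior of $Y$ so that all
the sets $\mm^\Lambda_Y(\s')$ are regular. Put
\[
\mathcal Z=\coprod_{\s'\in\wp^{-1}(\s)}\mm^\Lambda_Y(\s').
\]
The numbers $z(\s')\cdot\varpi$ and $z(\s')\cdot z(\s')$ are constant on
$\wp^{-1}(\s)$. So $\mathcal Z$ is finite, by the argument of Section 4c.

\begin{prop}\label{glue}
For large $R$, the set $\mm^\Lambda_{X^R}(\s)$ is regular, contains no reducible
solution, and is in sign-preserving bijection with $\mathcal Z$.
\end{prop}

The proof occupies the next two subsections. It follows the usual scheme for
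gluing at a non-degenerate limit; compare \cite[Chapter 4]{D}.

\sh{a) The bijection}

\textbf{Step 1.} \emph{Approximate solutions.} Truncate the two new ends of
$\hat Y$ at $t=2R$, and identify $t$ on one with $2R-t$ on the other. This defines
a local isometry $\mathrm{pr}$ onto $X^R$. Given $c\in\mathcal Z$, put it in the
unitary gauge far out, using the same vacuum on both new ends. Cut $u$ off to
zero between $t=R-2$ and $t=R-1$, and join the two ends at $t=R$. The result is a
configuration $c_R$ for $\s$. It satisfies the constraints, and by \eqref{exp} its
error in \eqref{sw} tends to $0$ in $L^2_2$.

\medskip\noindent
\textbf{Step 2.} \emph{Uniform inverses.} Let $\chi$ be a function on $\hat Y$
that equals $1$ off the new ends. On these ends, require that $\chi=0$ for
$t\ge3R/2$, that $\chi(t)^2+\chi(2R-t)^2=1$, and that the derivatives of $\chi$ are
$O(1/R)$. Put $Jv=\chi\,\mathrm{pr}^*v$ and $J^*w=\mathrm{pr}_*(\chi w)$, and let
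both act as the identity on $\C^k$. These maps are uniformly bounded, and
$J^*J=1$. On the support of $\chi$, the difference $c-\mathrm{pr}^*c_R$ tends to
$0$ with all derivatives. Hence, in operator norm,
\[
\hd_cJ-J\hd_{c_R}\to0,\qquad \hd_{c_R}J^*-J^*\hd_c\to0 .
\]
So $J^*\hd_c^{-1}J$ is a two-sided inverse of $\hd_{c_R}$ up to errors that tend
to $0$, and $\hd_{c_R}$ has a uniformly bounded inverse. The same argument
applies to $G^*G\colon L^2_4\to L^2_2$ at $c_R$.

\medskip\noindent
\textbf{Step 3.} \emph{Exact solutions.} For $c_R+v$, the equations, the
constraints and the condition $G^*v=0$ take the form
\[
\hd_{c_R}v+\mathcal B(v,v)=o(1).
\]
The bilinear map $\mathcal B$ from $L^2_3$ to $L^2_2$ is uniformly bounded, since
the $X^R$ have uniformly bounded geometry. By the contraction mapping theorem,
there is a ball of fixed radius in $L^2_3$ that contains exactly one solution
$v_R$ for large $R$. It is smooth and regular, and $\|v_R\|\to0$. Send $c$ to the
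class of $c_R+v_R$.

These glued solutions converge to $c$ on compact subsets of $\hat Y$. If those
from $c$ and $c'$ were gauge equivalent for a sequence $R\to\infty$, the gauge
transformations would subconverge on compact sets, and $c=c'$ in $\mathcal Z$. So
the map is injective for large $R$.

\medskip\noindent
\textbf{Step 4.} \emph{Surjectivity.} Let $R_j\to\infty$ and
$c_j\in\mm^\Lambda_{X^{R_j}}(\s)$. By Lemma \ref{energy} and Proposition
\ref{middle}, there is a fixed $L$ such that $c_j$ has energy at most $\delta$ on
$[L,2R_j-L]\times M$ and on the part $t\ge L$ of each end. So Lemma \ref{decay}
applies there. In particular $c_j$ is irreducible, and its unitary gauge on the
neck defines $\s_j'\in\wp^{-1}(\s)$.

Cut the neck at its middle and apply the proof of Lemma \ref{tight}. Along a
subsequence, $\s'_j$ is constant and $c_j$ converges on compact subsets of
$\hat Y$ to some $c\in\mathcal Z$, in gauges that are unitary for $t\ge L+4$. These
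gauges match across the cut, and \eqref{exp} gives
$\|c_j-c_{R_j}\|_{L^2_3}\to0$.

Now seek $f$ with $G^*(e^{if}c_j-c_{R_j})=0$. The linear part of this equation is
$G^*Gf=-G^*(c_j-c_{R_j})$. By Step 2 and the contraction mapping theorem, it has
a solution that tends to $0$ in $L^2_4$. The uniqueness in Step 3 then shows that
$c_j$ is the solution glued from $c$, for large $j$. Since the sequence was
arbitrary, the map is onto for large $R$.

\sh{b) Signs}

Let $\mathcal C^\tau$ be the family \eqref{homotopy} for the vacuum on
$\R\times M$, formed with a function $\rho$ equal to $-\epsilon|t|$ for $|t|\ge1$.
It is Fredholm by the same computation as before, and its two ends match the new
ends of the family $\dd^\tau_Y$. The operator $\mathcal C^1=\partial_t+H$ is
invertible, and $\mathcal C^0$ is the sum of a complex linear operator and an
operator $P_M$ on forms. This orients $\det P_M$.

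Gluing $\mathcal C^\tau$ between the new ends of $\dd^\tau_Y$ gives the family
\eqref{homotopy} on $X^R$, for a function $\rho$ that rises and then falls along
the neck. So linear gluing gives isomorphisms, continuous in $\tau$,
\[
\det\dd^\tau_Y\otimes\det\mathcal C^\tau\cong\det\dd^\tau_{X^R}.
\]
At $\tau=0$ this is the product of an isomorphism that respects complex
orientations and an isomorphism $\det P_Y\otimes\det P_M\cong\det P_X$. The latter,
with the orientation of $\det P_M$ just chosen, is the definition of
\eqref{lines}. Hence the isomorphism at $\tau=1$ matches the orientations coming
from $\LL_Y$ and $\LL_X$.

After the constraints are added, the operators at $\tau=1$ are invertible, so the
canonical orientations are matched too. Finally, $\hd$ stays invertible when $c$
is cut off, and along the segment from $c_R$ to $c_R+v_R$. So $c$ and $c_R+v_R$
have the same sign. This proves Proposition \ref{glue}. \qed

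\sh{c) Proof of Theorem \ref{main}}

Suppose first that $z(\s)|_M=0$. The index on each component of $Y$ is the same
for all $\s'\in\wp^{-1}(\s)$, and these indices add up to $d(\s)$. If $d(\s)$ is
negative or odd, so is one of them, and all terms vanish.

Let $d(\s)=2k\ge0$. If the index on each component is even and non-negative, put
half that many points of $\Lambda$ on it. The signed count of $\mathcal Z$ is then
$\sum\sw_Y(\s')$, and the sum is finite. Otherwise all the $\sw_Y(\s')$ vanish by
definition. In that case, however the points are placed, $\hd$ has negative index
on one component, so $\mathcal Z$ is empty.

By Proposition \ref{glue}, it remains to see that the count on $X^R$ is
$\sw_X(\s)$. If $\partial X\ne\varnothing$, this is Theorem \ref{inv}(i). If $X$ is
closed, the count is unchanged by a small generic change of $\omega$, so only the
chamber for $b^+=1$ needs checking.

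Let $\zeta=\chi(t)\,dt\wedge\theta$, where $\chi$ is now a cut-off on the neck
equal to $1$ on $[1,2R-1]$. This closed form lies in the null line of Section 2d,
and $[\zeta]\cdot\varpi\ge R/C$. Take $\xi$ of unit $L^2$ norm. Since
$[\zeta]^2=0$, the harmonic representative of $\zeta$ has norm
$\sqrt2\int\zeta\wedge\xi$. The representative $\mu$ of $\varpi$ has norm at most
$C\sqrt R$. So $\int\zeta\wedge\xi\ge\sqrt R/C$. On the other hand,
$\omega-2\zeta^+$ is bounded in $L^2$, and $z(\s)$ has a fixed representative
supported off the neck. Therefore
\[
\int\omega\wedge\xi-2\pi z(\s)\cdot[\xi]=2\int\zeta\wedge\xi+O(1)>0
\]
for large $R$, as required.

Now suppose that $z(\s)|_M\ne0$. Every slice of the neck then has
$\int|F|^2\ge\kappa_0$, where $\kappa_0>0$ depends only on the flat metric.
Replace $\varpi$ by a small positive multiple, so that $r^2\vol(M)<\kappa_0$. Lemma
\ref{energy} shows that $\mm(\s)$ is empty on $X^R$ for large $R$. If
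$\partial X\ne\varnothing$ or $b^+>1$, these data compute the invariant, so
$\sw_X(\s)=0$. \qed

\section{Rational metrics}

This section proves Theorem \ref{inv}(ii). When $\theta$ is rational, Lemma
\ref{lattice} lets energy escape along an end. Taubes found that escape is
obstructed by the leading asymptotic coefficient of $\beta$, and that this
coefficient is generically non-zero \cite[\S6a]{T}. We use his idea, and Lemma
\ref{generic} is a version of his Lemma 6.1. Here the obstruction comes from an
exact conservation law, which replaces his comparison with vortex solutions.

\sh{a) A conservation law}

\begin{lem}\label{cons}
For a solution on a cylinder, the quantity
\[
Q=\av\bigl(\bar\alpha\,\nabla_0\beta-\overline{\nabla_0\alpha}\,\beta\bigr)+r\,h_\perp
\]
is independent of $t$. In the unitary gauge, with $a_\perp=a_2+ia_3$,
\begin{equation}\label{Q}
Q=\av\bigl((r-\alpha^2)\,a_\perp-\overline{(\nabla_0-i\nabla_1)\alpha}\;\beta\bigr).
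\end{equation}
\end{lem}

\begin{proof}
By \eqref{ab} and integration by parts on $T$, the first term of $Q$ has
derivative $2r\av(\bar\alpha\beta)$. By \eqref{hdot}, this cancels
$r\dot h_\perp$. For real $\alpha$, the Dirac equation gives
$\nabla_0\beta=i\nabla_1\beta-i(\partial_2+i\partial_3)\alpha-a_\perp\alpha$.
Substitute this and integrate by parts to get \eqref{Q}.
\end{proof}

\sh{b) The leading coefficient}

By \eqref{square}, the eigenvalues of $H$ closest to $0$ are $\pm\lambda$, and
their eigenvectors are constant. Let $\Pi_+$, $\Pi_-$ and $\Pi_\lambda$ be the
projections onto the positive, negative and $\lambda$ eigenspaces. By \eqref{N},
\begin{equation}\label{duh}
e^{\lambda t}\Pi_+u(t)=e^{-(H-\lambda)t}\Pi_+u(0)
+\int_0^te^{-(H-\lambda)(t-s)}e^{\lambda s}\,\Pi_+N(u(s))\,ds .
\end{equation}
If \eqref{exp} holds on $[0,\infty)$, then $N(u)=O(e^{-3\lambda t/2})$ with all
derivatives. Integrating \eqref{N} from infinity gives the same bound for
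$\Pi_-u$. Dominated convergence in \eqref{duh} then gives
\begin{equation}\label{lead}
u^+:=\lim_{t\to\infty}e^{\lambda t}u
=\Pi_\lambda\Bigl(u(0)+\int_0^\infty e^{\lambda s}N(u(s))\,ds\Bigr).
\end{equation}
So each $c\in\mm(\s)$ has, on each end, a coefficient
$b(c)=\lim e^{\lambda t}\beta\in\C$. It can be computed in any gauge in which
$\alpha\to\sqrt r$. Likewise, a solution $u'$ that obeys \eqref{exp} on
$(-\infty,0]$ has a constant limit $u^-=\lim_{t\to-\infty}e^{-\lambda t}u'$, with
$Hu^-=-\lambda u^-$.

Now let $u_j$ be solutions, for convergent data, that obey \eqref{exp} on
$[0,\ell_j]$, where $\ell_j\to\infty$. Suppose that $u_j\to u$ and
$u_j(\ell_j+\cdot)\to u'$ on compact sets. Then, in $C^\infty$ on compact sets,
\begin{equation}\label{mid}
e^{\lambda_j\ell_j/2}\,u_j(\tfrac12\ell_j+t)\longrightarrow
e^{-\lambda t}u^++e^{\lambda t}u^- .
\end{equation}
Indeed, up to time $\frac12\ell_j+t$ the integrand of \eqref{duh} is
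$O(e^{-\lambda_js/2})$, so dominated convergence gives the $\Pi_+$ part. Reversing
time gives the $\Pi_-$ part.

\begin{lem}\label{generic}
Fix $g$, $\omega'$ and $U$ as in Theorem \ref{inv}(ii). For a residual set of
pairs $(\omega,\Lambda)$, every point of every $\mm^\Lambda(\s)$ with $d(\s)=2k$
is regular and has $b\ne0$ on every end.
\end{lem}

\begin{proof}
Fix $\s$, $L$ and an end. By Lemmas \ref{energy} and \ref{tight} and by
\eqref{lead}, the pairs for which some $L$--tight point violates the conclusion
form a closed set. We show that it has no interior. By Section 3c we may start
from a pair with $\mm^\Lambda(\s)$ regular. There are then finitely many
$L$--tight points $c$. For small $\kappa$ supported in $U$, each $L$--tight point
for $\omega+\kappa$ is the continuation $c+v(\kappa)$ of one of them. So it suffices
to show that $b(c+v(\kappa))$ is smooth in $\kappa$, with non-zero differential at $0$.

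Choose $\nu\in(\lambda,\frac32\lambda)$ so that $H$ has no eigenvalue in
$(\lambda,\nu]$. Let $\mathcal W\subset L^2_2\oplus\C^k$ consist of the elements
that lie in $e^{-\nu t}L^2_2$ on our end, and give
$\mathcal V=\hd_c^{-1}\mathcal W$ the transported norm. We have
$\dd_c-(\partial_t+H)=O(e^{-3\lambda t/4})$. For $v\in\mathcal V$, separation of
variables therefore gives first $v\in e^{-3\lambda t/4}L^2_3$, and then
\[
v-e^{-\lambda t}v^+\in e^{-\nu t}L^2_3,\qquad Hv^+=\lambda v^+,
\]
with bounds in terms of $\|v\|_{\mathcal V}$. Hence the quadratic terms of the
equations map $\mathcal V$ to $\mathcal W$, and $v(\kappa)$ is smooth as a map into
$\mathcal V$, with differential $\kappa\mapsto\hd_c^{-1}(0,\kappa,0,0)$. Moreover
$b(c+v)=b(c)+b(v)$, where $b(v)$ is the $\beta$ component of $v^+$.

The functional $y=\mathrm{Re}\,b\circ\hd_c^{-1}$ on $\mathcal W$ is non-zero.
Indeed, $v^+=(m^*\phi/\lambda,\phi)$ is a $\lambda$ eigenvector for any constant
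spinor $\phi$, and a cut-off of $e^{-\lambda t}v^+$ lies in $\mathcal V$. Clearly
$y$ annihilates $\hd_cv$ when $v$ has compact support. It also annihilates
compactly supported elements of the first summand, by \eqref{gauge}, because
$b(Gf)=\lim e^{\lambda t}if\beta=0$ for $f\in L^2_4$. Since compactly supported
elements are dense in $\mathcal W$, Lemma \ref{ann} shows that
$y(0,\kappa,0,0)\ne0$ for some $\kappa$.
\end{proof}

\sh{c) Proof of Theorem \ref{inv}(ii)}

Take $(\omega,\Lambda)$ as in Lemma \ref{generic}. By the Kuratowski--Ulam theorem,
this allows a residual set of $\omega$ and then a residual set of $\Lambda$. Let
$(g_j,\omega_j)\to(g,\omega)$ be data for the same $\varpi$, with convergent
frames on the ends. On each end, let $\theta_{\perp,j}\in\C$ be the component of
the limiting form $\theta$ perpendicular to $\theta_j$, in the $j$th frame.

\medskip\noindent
\textbf{Step 1.} \emph{If energy escapes.} Let $c_j\in\mm^\Lambda(\s)$ be solutions
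for the $j$th data. Their energy is bounded, so a subsequence converges on
compact sets to some $c\in\mm^\Lambda(\s')$. Here $\s'$ has the same underlying
\spc\ structure as $\s$, so $d(\s')=2k$ and $b(c)\ne0$ on every end. Choose $L$
such that $c$ has $\int_{t\ge L}|F|^2<\delta$.

Suppose that no subsequence converges in $L^2_3$ modulo gauge. By Lemma
\ref{tight}, and after passing to a subsequence, there is on one fixed end a first
$t_j\ge L$ with $\int_{[t_j,t_j+1]\times T}|F_j|^2\ge\delta$. By the choice of $L$,
$t_j\to\infty$. Lemma \ref{decay} applies on $[L+3,t_j-3]$, which we rename
$[0,\ell_j]$. A subsequence of the translates of $c_j$ by $\ell_j$ converges to a
solution $c'$ on $\R\times T$ with $F\not\equiv0$, and \eqref{mid} holds.

\medskip\noindent
\textbf{Step 2.} \emph{The coefficient of $c'$.} Letting $t_\pm\to\pm\infty$ in
\eqref{beta} shows that $c'$ has $\beta=0$. By \eqref{ab}, the bounded function
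$w=r-|\alpha|^2$ satisfies
\[
(\Delta+\lambda^2)w=2|\nabla\alpha|^2+2w^2 .
\]
The right side is non-negative, and it is not identically zero since
$F\not\equiv0$. Averaging over $T$ and using the Green function
$e^{-\lambda|t-s|}/2\lambda$ gives $\av(w)\ge e^{\lambda t}/C$ for $t\le0$. So the
spinor part of $u^-$ is $(p_-,0)$ with $p_-<0$.

\medskip\noindent
\textbf{Step 3.} \emph{Two evaluations of $Q$.} Let $Q_j$ be the value of $Q$ for
$c_j$ in the unitary gauge on $[0,\ell_j]$. The limit in \eqref{mid} has spinor part
\[
(p,\beta)=(p_+e^{-\lambda t}+p_-e^{\lambda t},\ b(c)e^{-\lambda t}),
\]
with $p$ real. The linearized Dirac equation gives $a_0=0$,
$\sqrt r\,a_1=-\dot p$ and $\sqrt r\,a_\perp=-\dot\beta$. So \eqref{Q} yields
\begin{equation}\label{wronski}
e^{\lambda_j\ell_j}Q_j\longrightarrow2(p\dot\beta-\dot p\beta)=-4\lambda p_-\,b(c).
\end{equation}

Next use a gauge on the whole end that is unitary near infinity. In it $Q=0$ and
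$h(\infty)=0$. Apply Lemma \ref{lattice} with $t_1=\frac12\ell_j$ and
$t_2\to\infty$. Then $\eta\to0$ as $j\to\infty$, while $\mathcal E$ is bounded and
at least $\delta$. So along a subsequence the lattice point is a fixed positive
multiple $n=x\theta$, and $h(\frac12\ell_j)+n\to0$. Passing to the unitary gauge on
$[0,\ell_j]$ therefore adds $n$ to $h$. Hence $Q_j=r_jx\,\theta_{\perp,j}$.
Comparing with \eqref{wronski}, we find that along the subsequence
\begin{equation}\label{direction}
\theta_{\perp,j}\ne0\quad\text{and}\quad
\frac{\theta_{\perp,j}}{|\theta_{\perp,j}|}\longrightarrow\frac{b(c)}{|b(c)|}.
\end{equation}

\medskip\noindent
\textbf{Step 4.} \emph{Conclusion.} For the constant sequence of data,
$\theta_{\perp,j}=0$, and \eqref{direction} is impossible. So $\mm^\Lambda(\s)$ is
compact, and being regular, it is finite.

The sets $\mm^\Lambda(\s')$ with $d(\s')=2k$ have countably many points in all. On
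each end, choose a unit vector $\xi\in\theta^\perp=\C$ different from all their
directions $b(c)/|b(c)|$. By Lemma \ref{metrics}, there are irrational data
$(g_j,\omega_j)\to(g,\omega)$ with $\theta_j$ proportional to
$\theta-\xi_j/j$, where $\xi_j\to\xi$. The direction of $\theta_{\perp,j}$ then
tends to $\xi$, so \eqref{direction} is again impossible. Thus every sequence of
solutions for these data subconverges in $L^2_3$ to a point of $\mm^\Lambda(\s)$.
By the implicit function theorem, for large $j$ the $j$th moduli space is regular
and is in sign-preserving bijection with $\mm^\Lambda(\s)$. Its signed count is
$\sw_X(\s)$ by Theorem \ref{inv}(i). \qed

\end{document}
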